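\documentclass{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bit}[1]{\textbf{\textit{#1}}}
\newcommand{\A}{\mathcal A}\newcommand{\B}{\mathcal B}\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}\newcommand{\K}{\mathcal K}\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathcal T}\newcommand{\U}{\mathcal U}\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}\newcommand{\Y}{\mathcal Y}
\newcommand{\hY}{\widehat{\Y}}\newcommand{\hB}{\widehat{\B}}
\newcommand{\bW}{\mathbf W}\newcommand{\bC}{\mathbf C}\newcommand{\bF}{\mathbf F}
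\newcommand{\bL}{\mathbf L}\newcommand{\bR}{\mathbf R}\newcommand{\bJ}{\mathbf J}
\newcommand{\bE}{\mathbf E}\newcommand{\bM}{\mathbf M}
\newcommand{\Loc}{\mathsf U}
\newcommand{\Mod}{\mathrm{ModCat}}\newcommand{\Modi}{\mathrm{ModCat}_\infty}
\newcommand{\Bic}{\mathrm{Bic}^L_\infty}
\newcommand{\loc}[2]{#1[\![#2^{-1}]\!]}
\newcommand{\ra}{\to}\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\id}{\mathrm{id}}\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{THE HOMOTOPY THEORY OF MODEL CATEGORIES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that inverting the Quillen equivalences between model categories yields the $\infty$-category of finitely bicomplete $\infty$-categories and left adjoint functors, and that the same holds for model $\infty$-categories. More precisely, in both cases the Rezk nerve is already the complete Segal space of this $\infty$-category. Model categories are taken in Quillen's original sense, with no assumption of presentability, cofibrant generation, or properness.
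\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Model categories and Quillen adjunctions}

A model category $\N$ is a tool for computing in its localization $\Loc(\N)=\loc{\N}{\bW}$. Mazel-Gee extended this tool to \emph{model $\infty$-categories}. He showed that a model structure computes the hom-spaces of $\Loc(\N)$ \cite{MG3}, and that a Quillen adjunction induces an adjunction between localizations \cite{MG2}. Thus $\Loc$ is a functor to the $\infty$-category $\Bic$ of finitely bicomplete $\infty$-categories and left adjoints, and it inverts the Quillen equivalences. One would like to know what else it forgets, and how much of its target it misses. We show that it forgets nothing else and misses nothing.

\begin{thm*}[\ref{main}]
Let $\Mod\subset\Modi$ denote model categories and model $\infty$-categories, with left Quillen functors as morphisms, and let $\bW$ denote the Quillen equivalences. Then $\Loc$ induces equivalences of $\infty$-categories
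\[ \loc{\Mod}{\bW}\xrightarrow{\ \sim\ }\loc{\Modi}{\bW}\xrightarrow{\ \sim\ }\Bic . \]
\end{thm*}

For instance,
\begin{itemize}
\item zigzags of Quillen adjunctions compute the entire \emph{space} of left adjoints between two homotopy theories,
\item the category of all models for a given homotopy theory, with Quillen equivalences as morphisms, is a classifying space for its automorphisms, and
\item passing from model categories to model $\infty$-categories adds flexibility but no new objects, morphisms, or homotopies.
\end{itemize}
The theorem applies as much to the $\infty$-category of finite spectra as to that of all spectra.

The proof rests on the notion of a \bit{resolution}: a functor along which factorizations and diagonal fillers can be lifted. A resolution lifts \emph{every} model structure on its target at once. We show that every finitely bicomplete $\infty$-category has a resolution by an ordinary finitely bicomplete category. Applying this to the lax limit of a diagram of Quillen adjunctions strictifies the whole diagram in one step.

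\begin{rem}
The closest earlier result is Pavlov's theorem \cite{Pav} that \emph{combinatorial} model categories, localized at the Quillen equivalences, give the $\infty$-category of \emph{presentable} $\infty$-categories. It builds on work of Dugger \cite{Dug} and Lurie \cite{HTT}. Renaudin \cite{Ren} proved a 2-categorical precursor, and Arakawa \cite{Ara} a symmetric monoidal version. These results rely on presentations by localized presheaf categories, which are not available here.

Without presentability, Szumi{\l}o \cite{Szu} identified the homotopy theory of cofibration categories with that of finitely cocomplete $\infty$-categories. That theorem is one-sided: it involves no fibrations, strict limits, or adjoints. The problem of understanding the totality of model categories goes back to Hovey \cite{Hov}; see also \cite{Bar}. In \cite{Ant}, even the question of which $\infty$-categories arise is recorded as unsettled (there for categories with all small limits and colimits).
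\end{rem}

\begin{rem}
The main difficulty in constructing a resolution $\M\ra\C$ is that $\M$ must have all finite limits and colimits, although most of them carry no homotopical meaning. Each must still be sent to an object of $\C$, and the obvious Kan extensions call for infinite limits or colimits that $\C$ may lack.

Our construction alternates between adjoining colimits and adjoining limits, as in Joyal's free bicompletion \cite{Joy}. It places each new object between a lower and an upper bound, as in the bigluing description of Reedy diagrams \cite{Shu}. We keep the bounds finite using Leavitt's relations \cite{Lea}. Elsewhere we borrow Reedy-type model structures on sections from Hirschowitz--Simpson \cite{HS}, and an approximation argument from Cisinski \cite[\S7.6]{Cis}.
\end{rem}

\subsection{Conventions}

We work with quasicategories, as in \cite{HTT}. Following Quillen \cite{Qui} and \cite[Definition 1.1]{MG1}, a model category or model $\infty$-category has \emph{finite} limits and colimits and satisfies the two-out-of-three, retract, lifting, and factorization axioms. Factorizations need not be functorial. All model $\infty$-categories and all objects of $\Bic$ are small; larger ones are accommodated by enlarging the universe. We make no claim about the variants in which every model category occurring in a zigzag must have infinite limits and colimits, or functorial factorizations.

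A map of spaces is \emph{surjective} if it is so on $\pi_0$. We use the following known results, in which $\N$ is a model $\infty$-category and $\N^c$ is its subcategory of cofibrant objects.
\begin{enumerate}[label=(\Alph*)]
\item\label{fA} If $x$ is cofibrant and $y$ is fibrant, then $\hom_\N(x,y)\ra\hom_{\Loc(\N)}(x,y)$ is surjective. The functor $\N\ra\Loc(\N)$ inverts only the weak equivalences \cite[Theorem 1.9 and Lemma 10.2]{MG3}.
\item\label{fB} The $\infty$-category $\Loc(\N)$ is finitely bicomplete, and is also the localization of $\N^c$. If a functor from $\N^c$ to a finitely cocomplete $\infty$-category inverts weak equivalences and preserves the initial object and pushouts along cofibrations, then the induced functor on $\Loc(\N)$ preserves finite colimits. If $q$ is cofibrant, then $\Loc(\N_{q/})\simeq\Loc(\N)_{q/}$ \cite[\S7.5 and Corollary 7.6.13]{Cis}.
\item\label{fC} A Quillen adjunction induces an adjunction on localizations \cite{MG2}.
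\item\label{fD} The complete Segal space associated to the Rezk nerve $[n]\mapsto(\Fun([n],\X)^\bW)^{\mathrm{gpd}}$ of a relative $\infty$-category is the nerve of $\loc{\X}{\bW}$ \cite{MGR}.
\item\label{fE} Call a functor a \bit{bifibration} if it is both a cartesian and a cocartesian fibration and its fibers are finitely bicomplete. If the base of a bifibration has finite limits (resp.\ colimits), then so does its source, and they are preserved \cite[\S4.3.1]{HTT}.
\end{enumerate}

\subsection{Outline}

\begin{itemize}
\item In \S\ref{s:main}, we state the main theorem and the resolution theorem.
\item In \S\ref{s:res}, we prove that resolutions lift model structures.
\item In \S\ref{s:triv}, we connect every model $\infty$-category functorially to a trivial one.
\item In \S\ref{s:strict}, we strictify diagrams of model $\infty$-categories, assuming the resolution theorem.
\item In \S\ref{s:frames}, we introduce \emph{frames}, the stages from which a resolution is built.
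\item In \S\ref{s:var} and \S\ref{s:unions}, we construct each stage from the previous one.
\item In \S\ref{s:proof}, we prove the resolution theorem.
\end{itemize}

\section{The main theorem}\label{s:main}

\begin{notn}
The objects of $\Modi$ are the model $\infty$-categories, and its hom-spaces are the spaces of left Quillen functors. Its full subcategory $\Mod$ on the 1-categories is the $(2,1)$-category of model categories, left Quillen functors, and natural isomorphisms. By \ref{fB} and \ref{fC}, the formula $\N\mapsto\loc{\N^c}{\bW}$ defines a functor $\Loc:\Modi\ra\Bic$. A \bit{Quillen equivalence} is a morphism that $\Loc$ inverts. For model categories this is the usual notion, because an adjunction is an equivalence exactly when it is one on homotopy categories.
\end{notn}

\begin{thm}\label{main}
For every $n\geq0$, the functors
\[ \Fun([n],\Mod)^\bW\ra\Fun([n],\Modi)^\bW\xrightarrow{\ \Loc\ }\Fun([n],\Bic)^\simeq \]
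induce equivalences on groupoid completions. Consequently $\Loc$ exhibits $\Bic$ as the localization of both $\Mod$ and $\Modi$ at the Quillen equivalences.
\end{thm}

\begin{proof}
The two functors are treated in Propositions \ref{strict equiv} and \ref{triv equiv}, respectively. The last claim follows from \ref{fD}.
\end{proof}

Proposition \ref{strict equiv} depends on the following notion.

\begin{defn}
Let $F:\A\ra\C$ be a functor. Two classes $\bL,\bR$ of morphisms of $\A$ form an \bit{$F$-relative factorization system} if the following hold.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} For any square with left edge in $\bL$ and right edge in $\bR$, its space of diagonal fillers surjects onto that of its image in $\C$.
\item\label{R2} For any morphism $f$ of $\A$, every factorization of $Ff$ is equivalent to the image of a factorization $f\simeq rl$ with $l\in\bL$ and $r\in\bR$.
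\end{enumerate}
A \bit{resolution} is a functor between finitely bicomplete $\infty$-categories that preserves initial and terminal objects and is equipped with such a system.
\end{defn}

Both conditions survive closing $\bL$ and $\bR$ under retracts, and for a resolution we always do so. A composite $F'F$ of resolutions is a resolution, with classes $\bL\cap F^{-1}\bL'$ and $\bR\cap F^{-1}\bR'$. We call the next result the \bit{resolution theorem}; its proof occupies \S\S\ref{s:frames}--\ref{s:proof}.

\begin{thm}\label{resolution}
Every small finitely bicomplete $\infty$-category $\C$ admits a resolution $\M\ra\C$ in which $\M$ is a small 1-category.
\end{thm}

\begin{cor}
\begin{enumerate}
\item Two model categories are joined by a zigzag of Quillen equivalences if and only if their localizations are equivalent.
\item Every model category is joined by such a zigzag to a proper one.
\item Every diagram in $\Bic$ indexed by a finite lattice is presented by a diagram of model structures on a single category, whose left Quillen functors are identity functors.
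\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from the case $n=0$ of Theorem \ref{main}. Part (2) follows from (1), Theorem \ref{resolution}, and Proposition \ref{lift}. For (3), apply Lemma \ref{strictify} to the trivial model structures.
\end{proof}

\section{Resolutions lift model structures}\label{s:res}

The \emph{trivial} model structure on a finitely bicomplete $\infty$-category has the equivalences as its weak equivalences, and all maps as its cofibrations and fibrations.

\begin{prop}\label{lift}
Let $F:\A\ra\C$ be a resolution, and let $(\bW,\bC,\bF)$ be a model structure on $\C$. Then
\[ (F^{-1}\bW,\ \bL\cap F^{-1}\bC,\ \bR\cap F^{-1}\bF) \]
is a model structure on $\A$, and $F$ induces an equivalence $\Loc(\A)\simeq\Loc(\C)$. The lift of the trivial model structure is proper.
\end{prop}

\begin{proof}
The two-out-of-three and retract axioms are clear. The lifting and factorization axioms follow from those in $\C$ by \ref{R1} and \ref{R2}. By the retract argument, the cofibrations and fibrations are then characterized by lifting properties, so they form wide subcategories.

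Suppose first that the model structure on $\C$ is trivial. Properness follows from Lemma \ref{pushouts} and its dual. By that lemma and \ref{fB}, the induced functor $\bar F:\Loc(\A)\ra\C$ preserves finite colimits, and by \ref{fA} it is conservative. Applying \ref{R2} to maps into the terminal object shows that every map $\bar Fx\ra c$ is equivalent, under $\bar Fx$, to the image of a map $x\ra x'$. In particular $\bar F$ is essentially surjective.

Now take maps $v\leftarrow u\ra y$ in $\Loc(\A)$ and a map $\bar Fv\ra\bar Fy$ under $\bar Fu$. The latter is a retraction of $\bar Fy\ra\bar F(y\sqcup_uv)$, and so comes from a map $y\sqcup_uv\ra z$. By conservativity $y\ra z$ is an equivalence. So the given map lifts to a map $v\ra y$ under $u$. Taking $u\ra v$ to be $S^{k-1}\otimes x\ra x$ for all $k\geq0$ shows that $\hom(x,y)\ra\hom(\bar Fx,\bar Fy)$ is an equivalence.

Thus $F$ is a localization. Every morphism of $\C$ is equivalent to one in the image of $F$, so the general case follows by localizing further.
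\end{proof}

The proof used the following fact.

\begin{lem}\label{pushouts}
A resolution preserves pushouts along maps in $\bL$.
\end{lem}

\begin{proof}
Let $u\ra v$ lie in $\bL$, and put $w=z\sqcup_uv$ and $c=Fz\sqcup_{Fu}Fv$. By \ref{R2}, lift $Fz\ra c\ra Fw$ to $z\ra z'\ra w$ with the second map in $\bR$. By \ref{R1}, the canonical map $Fv\ra c$ lifts to a map $v\ra z'$ under $u$ and over $w$. This determines a section $w\ra z'$ under $z$, so $Fw\ra c\ra Fw$ is the identity. The composite $c\ra Fw\ra c$ is a map under $Fz$ whose restriction to $Fv$ is the canonical map under $Fu$. So it is the identity too.
\end{proof}

A resolution usually has no adjoint. However, it can be replaced by a cospan of Quillen equivalences.

\begin{lem}\label{comma}
Let $F:\A\ra\C$ be a resolution, and let $(F\downarrow\C)$ be the $\infty$-category of pairs $(m,Fm\ra x)$. The projection $(F\downarrow\C)\ra\C$ is a resolution whose left class consists of the maps with $\A$-component in $\bL$. For the lifts of any model structure on $\C$, the functors
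\[ \A\xrightarrow{\ m\mapsto(m,Fm)\ }(F\downarrow\C)\xleftarrow{\ (\emptyset,x)\leftarrow x\ }\C \]
are left Quillen equivalences.
\end{lem}

\begin{proof}
The projection to $\A$ is a bifibration, so $(F\downarrow\C)$ is finitely bicomplete. For the right class, take the maps $(m,x)\ra(m'',x'')$ for which $m\ra m''$ lies in $\bR$ and $Fm\simeq Fm''\times_{x''}x$. By this pullback condition, a filler on the second components determines one for the images under $F$ of the first components. So \ref{R1} follows from \ref{R1} for $F$. To lift a factorization through $x'$, apply \ref{R2} to $Fm\ra Fm''\times_{x''}x'\ra Fm''$.

The displayed functors are left adjoint to the two projections. They preserve cofibrations and weak equivalences, and they commute with the functors to $\C$. So they are Quillen equivalences by Proposition \ref{lift}.
\end{proof}

\section{The equivalence $\loc{\Modi}{\bW}\simeq\Bic$}\label{s:triv}

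Trivial model structures identify $\Bic$ with a full subcategory of $\Modi$, on which $\Loc$ is the identity.

\begin{prop}\label{triv equiv}
There are a functor $\cP:\Modi\ra\Modi$ and natural left Quillen equivalences
\[ \N\xleftarrow{\ p\ }\cP(\N)\xrightarrow{\ \omega\ }\Loc(\N). \]
Hence $\Fun([n],\Modi)^\bW\ra\Fun([n],\Bic)^\simeq$ induces an equivalence on groupoid completions.
\end{prop}

\begin{proof}
The second claim follows from the first, since natural transformations induce homotopies.

\emph{Construction.} Consider the $\infty$-category of arrows $q\ra n$ in $\N$ with $q$ cofibrant. Its projection to $n\in\N$ is a cocartesian fibration whose transition functors preserve weak equivalences. Let $\cP(\N)$ be its localization at the fiberwise weak equivalences. Let $p$ and $\omega$ be induced by target and source. All of this is functorial in left Quillen functors.

Fiberwise localization of a cocartesian fibration gives the cocartesian fibration of the localized fibers \cite[Proposition 2.1.4]{Hin}. So $p$ is cocartesian with fibers $\Loc(\N_{/n})$. It is a bifibration by \ref{fB} and \ref{fC}, and so $\cP(\N)$ is finitely bicomplete. The functor $\omega$ is the reflection onto the fiber over the terminal object. By \ref{fA} it is conservative on each fiber, so it inverts exactly the $p$-cocartesian maps.

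\emph{The model structure.} Take these cocartesian maps as weak equivalences, and the maps over fibrations of $\N$ as fibrations. Define the cofibrations by lifting against the acyclic fibrations. Let $\bJ$ be the class of cocartesian maps over acyclic cofibrations. It forms a weak factorization system with the fibrations. By the retract argument, it remains only to factor every map as a cofibration followed by an acyclic fibration.

For $q$ cofibrant, write $[q]$ for the object $q\xrightarrow{\id}q$. We claim that $[q]\ra[q']$ is a cofibration whenever $q\ra q'$ is one. Let $X\ra X''$ be cocartesian over a fibration $n\ra n''$. Represent $X$ by a fibration $y\ra n$, so that $X''$ is represented by the fibration $y\ra n''$. The fibers of $\hom([q],X)\ra\hom_\N(q,n)$ are hom-spaces in $\Loc(\N_{/n})$. So \ref{fA} in $\N_{/n}$ and Lemma \ref{relative} in $\N_{/n''}$ show that the maps
\begin{align*}
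\hom_\N(q,y)&\ra\hom([q],X),\\
\hom_\N(q',y)&\ra\hom_\N(q,y)\times_{\hom([q],X'')}\hom([q'],X'')
\end{align*}
are surjective. Given a lifting problem, use the first to represent its top edge by a map $q\ra y$, and the second to extend this over $q'$. This proves the claim.

By \ref{fA}, any map in $\cP(\N)$ is represented by a square $(q\ra n)\ra(q'\ra n'')$ in which $q\ra q'$ is a cofibration. It factors through $(q'\ra n\sqcup_qq')$. The first factor is a pushout of $[q]\ra[q']$, because that square covers a pushout and has two parallel cocartesian edges. The second factor is cocartesian, and so is a map in $\bJ$ followed by an acyclic fibration. This gives the required factorization. It also shows that the cofibrations are generated by $\bJ$ and the maps $[q]\ra[q']$ under pushouts, composites, and retracts.

\emph{The Quillen functors.} The functor $\omega$ is a reflective localization at the weak equivalences, so it is a left Quillen equivalence. The right adjoint of $p$ sends $n$ to the terminal object of its fiber, whose image under $\omega$ is $n$. It preserves fibrations and weak equivalences, and on $\N^c$ it is $q\mapsto[q]$. So $p$ is a Quillen equivalence.

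Finally, let $\Lambda:\N\ra\N'$ be left Quillen with right adjoint $\Xi$. Then $\cP(\Lambda)$ preserves cocartesian maps. It has a right adjoint, given on the fiber over $n'$ by the right adjoint of $\Loc(\N_{/\Xi n'})\ra\Loc(\N'_{/n'})$. It preserves $\bJ$ and the maps $[q]\ra[q']$, so it is left Quillen.
\end{proof}

We used the following relative form of \ref{fA}.

\begin{lem}\label{relative}
If $q\ra q'$ is a cofibration between cofibrant objects and $y$ is fibrant, then the map
\[ \hom_\N(q',y)\ra\hom_\N(q,y)\times_{\hom_{\Loc(\N)}(q,y)}\hom_{\Loc(\N)}(q',y) \]
is surjective.
\end{lem}

\begin{proof}
Over a given map $q\ra y$, this is \ref{fA} for $\N_{q/}$ combined with the last part of \ref{fB}.
\end{proof}

\section{The equivalence $\loc{\Mod}{\bW}\simeq\loc{\Modi}{\bW}$}\label{s:strict}

Call a finite poset \bit{joined} if any two elements with an upper bound have a least upper bound.

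\begin{prop}\label{strict equiv}
The inclusion $\X_0=\Fun([n],\Mod)^\bW\subset\Fun([n],\Modi)^\bW=\X$ induces an equivalence on groupoid completions.
\end{prop}

\begin{proof}
We must deform any map of pairs $(D^k,S^{k-1})\ra(|\X|,|\X_0|)$ into $|\X_0|$. Apply Kan's functor $\mathrm{Ex}^\infty$ to $\X^{op}$. This represents the map by a functor $I\ra\X$, where $I$ is the opposite of the face poset of a subdivision of $\Delta^k$. The faces in the boundary form an upward closed subset $J\subset I$, which is sent into $\X_0$.

The poset $I\times[n]$ is joined. Applying Lemma \ref{strictify} to the resulting diagram $I\times[n]\ra\Modi$ gives a zigzag of natural Quillen equivalences. By two-out-of-three, this is a zigzag of functors $I\ra\X$. It ends at a functor into $\X_0$, and it stays within $\X_0$ over $J$. This is the required homotopy of pairs.
\end{proof}

It remains to prove the strictification result.

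\begin{lem}\label{strictify}
Let $I$ be a joined poset and let $\N_\bullet:I\ra\Modi$ be a diagram. There are natural left Quillen equivalences
\[ \N_\bullet\ra\Gamma_\bullet\ra K_\bullet\leftarrow\M_\bullet \]
with the following properties.
\begin{itemize}
\item The $\M_i$ are model structures on a single 1-category, and the transition functors are identities.
\item If $\N_j$ is a 1-category for all $j\geq i$, then so are $\Gamma_i$ and $K_i$.
\end{itemize}
\end{lem}

\begin{proof}
The diagram classifies a bifibration over $I$. Let $\Gamma$ be its $\infty$-category of sections, and $\Gamma_i$ that of sections over $I_{\geq i}$. These have pointwise finite limits and colimits.

Evaluation $\Gamma_i\ra\N_i$ is a resolution. Its left class consists of the maps whose relative latching maps at all $j>i$ are acyclic cofibrations. Its right class consists of the maps that are fibrations at all $j>i$. Indeed, extending a section to $j$ amounts to choosing an object under its latching object, so \ref{R1} and \ref{R2} follow by induction over $j$. Give $\Gamma_i$ the lifted model structure. Its fibrations are pointwise, and its weak equivalences are detected at $i$.

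The left adjoint of evaluation is a left Quillen equivalence $\N_i\ra\Gamma_i$. It identifies $\N_i$ with the cocartesian sections, so it is natural in $i$.

For $i\leq i'$, restriction $\Gamma_i\ra\Gamma_{i'}$ has a right adjoint given by relative right Kan extension. Its value on $x$ at $j$ is the image of $x_{j\vee i'}$ under the right Quillen functor $\N_{j\vee i'}\ra\N_j$ if this join exists, and is terminal otherwise. This preserves fibrations and acyclic fibrations. So $\Gamma_\bullet$ is a diagram in $\Modi$.

Restriction $\Gamma\ra\Gamma_i$ likewise has a fully faithful right adjoint, and it preserves finite limits. So it is a cartesian fibration. It is therefore a resolution, with all maps as its left class and the cartesian maps as its right class.

By Theorem \ref{resolution}, choose a resolution $\M\ra\Gamma$ by a 1-category, with left class $\bL$. Each composite $F_i:\M\ra\Gamma_i$ is a resolution with the \emph{same} left class $\bL$. Let $\M_i$ be $\M$ with the model structure lifted along $F_i$. Since restriction preserves cofibrations and acyclic cofibrations, the identity $\M_i\ra\M_{i'}$ is left Quillen.

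Put $K_i=(F_i\downarrow\Gamma_i)$, as in Lemma \ref{comma}. For the same reason, $K_i\ra K_{i'}$ preserves cofibrations and acyclic cofibrations. It has a right adjoint, given by Kan extension on the second component. Lemma \ref{comma} now supplies the two remaining natural Quillen equivalences. The last assertion is clear from the construction.
\end{proof}

\section{Frames}\label{s:frames}

We turn to the resolution theorem. Fix $\C$ and an infinite cardinal $\kappa$ bounding the number of its simplices. All categories below have at most $\kappa$ morphisms, a property that our constructions preserve.

We will build $\M$ as a union $\B_0\subset\B_1\subset\cdots$, whose stages alternately adjoin formal unions and their duals. An object has a shadow in each earlier stage, which confines its image in $\C$ between two bounds. This lets us solve lifting problems one stage at a time. The choices made in doing so are recorded by linear maps with independent images, which the next lemma provides.

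\begin{lem}\label{modules}
There is an abelian category $\K$ with an object $G\neq0$ with the following property. For any family $(X_\ell)$ of at most $\kappa$ objects, there are maps $\iota_\ell:X_\ell\ra G$ and $\rho_\ell:G\ra X_\ell$ with $\rho_\ell\iota_\ell=\id$ and $\rho_\ell\iota_{\ell'}=0$ for $\ell\neq\ell'$.
\end{lem}

\begin{proof}
The endomorphism ring of an $\mathbb F_2$-vector space of dimension $\kappa$ is von Neumann regular. It contains elements $x_\alpha,y_\alpha$, for $\alpha<\kappa$, with $y_\alpha x_\beta=\delta_{\alpha\beta}$. Choose a regular subring $G$ of cardinality $\kappa$ that contains them. Let $\K$ be a skeleton of the finitely generated projective $G$-modules, which form an abelian category since $G$ is regular. Write each $X_\ell$ as a retract of a finite power of $G$, and allot disjoint finite sets of indices $\alpha$ to the various $\ell$.
\end{proof}

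This property is self-dual, and we let $\K$ denote either this category or its opposite. By adding $G$ to the family, we may assume that no $\iota_\ell$ is an epimorphism. We call the objects of $\K$ \emph{modules}.

\begin{defn}
Let $\cS$ be a finitely bicomplete category with an orthogonal factorization system $(\bE,\bM)$, where $\bE$ consists of epimorphisms and $\bM$ of monomorphisms. Consider a category $\Y$ with a faithful functor $(a,k):\Y\ra\cS\times\K$ and a functor $F:\Y\ra\C$. A map $f$ of $\Y$ is an \bit{inclusion} if $af\in\bM$ and $kf$ is monic. We call $\Y$ a \bit{frame} over $\cS$ if the following hold.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The functor $a$ has a fully faithful left adjoint, on whose image $k$ vanishes. We identify $\cS$ with this image, and call its objects \bit{null}.
\item\label{F2} For any $e:ay\ra s$ and any epimorphism $\pi:ky\epi X$, there is an $(a,k)$-cocartesian map out of $y$ over $(e,\pi)$. We denote it by $y\ra e_!y$ if $\pi=\id$, and call it a \bit{quotient} if $e\in\bE$.
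\item\label{F3} The category $\Y$ has finite limits. For each submodule $X\subset ky$, there is an inclusion $y|X\ra y$ that is terminal among the maps $f$ into $y$ for which $kf$ factors through $X$.
\item\label{F4} The source of an inclusion into a null object is null.
\end{enumerate}
\end{defn}

By \ref{F2} and faithfulness, the quotients and inclusions form an orthogonal factorization system, consisting of epimorphisms and monomorphisms respectively. The counit $ay\ra y$ is an inclusion, and $a$ preserves limits.

\begin{notn}
Let $\hY$ be the $\infty$-category of pairs
\[ (y,\ F(ay)\ra c\ra F(y)), \]
where the second entry is a factorization of the image of the counit. We call $c$ the \bit{value}. The projection $p:\hY\ra\Y$ is a bifibration, with pushforward and pullback given by cobase change and base change. Maps in a fiber are \emph{vertical}. The fiberwise terminal objects $\sigma y=(y,Fy)$ define a fully faithful right adjoint $\sigma$ of $p$. If $y$ is null, then $\sigma y$ is also fiberwise initial.
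\end{notn}

\begin{defn}
An object $y$ of a frame is \bit{good} if the following hold for every $e:ay\ra s$.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The map $F(s)\sqcup_{F(ay)}F(y)\ra F(e_!y)$ is an equivalence.
\item\label{G2} Every $f:v\ra e_!y$ with $kf=0$ factors through $s$.
\item\label{G3} Suppose $e=me_0$ with $m\in\bM$. Then every $f:v\ra e_!y$ for which $af$ factors through $m$ factors through $(e_0)_!y$.
\end{enumerate}
\end{defn}

Null objects are good; for \ref{G3}, apply \ref{F4} to the image of $f$.

\begin{lem}\label{layer}
Let $\Y^\flat$ be the category of pairs $(y,X\epi ky)$, with $a(y,X)=ay$, $k(y,X)=X$, and $F(y,X)=Fy$. Then $\Y^\flat$ is a frame. The functor $y\mapsto(y,ky)$ is a fully faithful right adjoint of the projection. It preserves good objects and the cocartesian maps of \ref{F2}.
\end{lem}

\begin{proof}
Faithfulness, the adjunction, \ref{F1}, and \ref{F4} are immediate. The cocartesian map over $(e,X\epi\bar X)$ has target $(\bar y,\bar X)$, where $\bar y$ is the pushforward of $y$ along $(e,\ ky\epi ky\sqcup_X\bar X)$.

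For an arbitrary map $X\ra ky$ with image $X^\circ$, put
\[ \langle y,X\rangle=\big(y|X^\circ,\ X\times_{ky}k(y|X^\circ)\big)\in\Y^\flat . \]
This is terminal among the objects $(u,Y)$ equipped with compatible maps $u\ra y$ and $Y\ra X$. Hence $(y,X)|X_1=\langle y,X_1\rangle$. Likewise, the limit of a finite diagram $(y_i,X_i)$ is $\langle y,\ ky\times_{\lim ky_i}\lim X_i\rangle$, where $y=\lim y_i$. Goodness is preserved by the adjunction and the formula for cocartesian maps.
\end{proof}

\section{Adjoining variables}\label{s:var}

We now enlarge a frame $\Y$ so that objects can be given prescribed values.

\subsection{Terms and structures}

\begin{defn}
An \bit{open sort} $R$ consists of a vertex $\eps_R\in\hY$, lying over some $y_R$, and an epimorphism $X_R\epi ky_R$. We put $D_R=(y_R,X_R\oplus G)\in\Y^\flat$, where $G$ maps to zero. A \bit{closed sort} $V$ consists of a good object $y_V$. We put $\eps_V=\sigma y_V$ and $D_V=(y_V,ky_V)$.

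A \bit{letter} $\ell:R'\ra R$ goes from any sort to an open sort. It consists of an edge $h:\eps_{R'}\ra\eps_R$ and a map $g:kD_{R'}\ra X_R$ lying over $k(ph)$. There are at most $\kappa$ letters, so Lemma \ref{modules} provides maps $\iota_\ell:kD_{R'}\ra G$. We let $\ell$ act as the map $D_{R'}\ra D_R$ with components $ph$ and $(g,\iota_\ell)$.
\end{defn}

Let $\T$ be the free category on the letters, with an initial object $\emptyset$ adjoined. We count $\emptyset$ as a further closed sort, with $y_\emptyset$ initial in $\cS$. The morphisms of $\T$ are \emph{words}. By freeness, we obtain functors $D:\T\ra\Y^\flat$ and $\eps:\T\ra\hY$ over the same functor to $\Y$. Words act on modules by monomorphisms.

Let $\D$ be the category of pairs $d=(R,\,e:aD_R\ra s)$. A morphism $(w,g):(R,e)\ra(R',e')$ is a word $w$ together with a map $g:s\ra s'$ such that $ge=e'\circ aw$. Put $D_d=e_!D_R$, and let $\eps_d$ be the pushforward of $\eps_R$ along $y_R\ra e_!y_R$. Both are functors of $d$. If $R$ is closed, then $\eps_d$ is fiberwise terminal by \ref{G1}.

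A \bit{term} on $u\in\Y^\flat$ is a triple $\theta=(R,e,\varphi)$ with $\varphi:u\ra D_{(R,e)}$. The terms on $u$ form a functor $\D\ra\mathrm{Set}$. The images of $\theta$ under the morphisms of $\D$ are said to be \emph{derived} from $\theta$; they form a subfunctor $\langle\theta\rangle$. A term is \bit{closed} if it is derived from a term of closed sort. It is \bit{reduced} if $(a\varphi,e):au\sqcup aD_R\ra s$ lies in $\bE$.

Consider the module map $x=k\varphi$, and suppose that $x\neq0$. If $x=\ell x_1=\ell'x_2$ for letters $\ell$ and $\ell'$, then projecting to $G$ and applying $\rho_\ell$ gives $\ell=\ell'$ and $x_1=x_2$. So the factorizations $x=wx'$ through words form a chain. If this chain has a longest member, we call the source of that word the \emph{root}. A term has one of three \emph{types}:
\begin{itemize}
\item it is \bit{free} if it has an open root;
\item it is \bit{bound} if it has a closed root, or equivalently if $x\neq0$ factors through a word that starts at a closed sort;
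\item it is \bit{degenerate} if $x=0$ or the chain is infinite.
\end{itemize}
Derivation preserves types. So does pullback along a map $f$ for which $kf$ is epic. Under an arbitrary pullback, a degenerate term stays degenerate, and a bound term either stays bound through the same word or becomes degenerate. For $R$ open, the term $\id_R=(R,\id,\id)$ on $D_R$ is reduced, and it is free because no $\iota_\ell$ is epic.

\begin{defn}
A \bit{structure} on $u$ is a subfunctor $\tau$ of the terms on $u$ that is generated by the closed terms and finitely many reduced free terms. Its elements are called \bit{active}. Let $\Y^+$ be the category of pairs $(u,\tau)$, whose morphisms are the maps in $\Y^\flat$ that pull active terms back to active terms. It inherits the functors $a$ and $k$. We call the projection $\Y^+\ra\Y$ \emph{truncation}.
\end{defn}

\subsection{The frame $\Y^+$}

Lemma \ref{value} below constructs a functor $\lambda:\Y^+\ra\hY$ lying over truncation. We define $F(z)$ to be the value of $\lambda z$.

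\begin{prop}\label{plus}
\begin{enumerate}
\item The category $\Y^+$ is a frame over $\cS$.
\item Truncation has a fully faithful right adjoint, which preserves $a$, $k$, $F$, good objects, and the constructions in \ref{F2} and \ref{F3}.
\item For an open sort $R$, let $P_R$ be $D_R$ with the structure generated by $\id_R$. Then $P_R$ is good, and $\lambda P_R\simeq\eps_R$.
\item The $\infty$-category $\widehat{\Y^+}$ is that of pairs $(z,\xi\ra\lambda z)$ in which the map is vertical.
\end{enumerate}
\end{prop}

\begin{proof}
Every term on a null object is closed, which gives \ref{F1} and \ref{F4}. Axiom \ref{F2} is Lemma \ref{push}. For \ref{F3}, form the limit or restriction in $\Y^\flat$, and apply Lemma \ref{shrink} to the pullbacks of the free generators.

The right adjoint sends $y$ to $(y,ky)$ with only the closed terms active. Part (2) then follows from Lemmas \ref{layer}, \ref{push}, and \ref{value}. For (4), functoriality of $\lambda$ along $az\ra z$ identifies $F(az)\ra F(z)$ with the first map in the factorization that defines $\lambda z$.

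For (3), Lemma \ref{push} shows that $e_!P_R$ is $e_!D_R$ with the structure generated by $(R,e,\id)$. So $\lambda(e_!P_R)\simeq\eps_{(R,e)}$, which gives \ref{G1}. A map into $e_!P_R$ is the same thing as an active term $(R,e,\varphi)$ on its source. So \ref{G2} and \ref{G3} are parts (1) and (3) of Lemma \ref{active}.
\end{proof}

We now prove the four lemmas just used.

\begin{lem}\label{active}
Fix a structure on $u$ and a term $\theta=(R,e,\varphi)$, with $e:aD_R\ra s$.
\begin{enumerate}
\item If $\theta$ is degenerate, then it is active if and only if $\varphi$ factors through $s$.
\item If $\theta$ is bound through the word $w:V\ra R$, then it is active if and only if $\varphi$ factors through the inclusion $D_{(V,e\circ aw)}\ra D_{(R,e)}$.
\item Suppose that $\theta$ is active, that $e=me_0$ with $m:s_0\ra s$ in $\bM$, and that $a\varphi$ factors through $m$. Then $\theta$ is derived, via $(\id,m)$, from an active term $(R,e_0,\varphi_0)$.
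\end{enumerate}
\end{lem}

\begin{proof}
In (1) and (2) the stated conditions exhibit $\theta$ as closed. Conversely, an active term that is not free is derived from a term $\theta_1$ of closed sort. In case (1) the module map of $\theta_1$ is zero, and \ref{G2} applies. In case (2) the sort of $\theta_1$ and the word must be $V$ and $w$, and the morphism of $\D$ factors through $(V,e\circ aw)$.

For (3), derive $\theta$ via $(w,g)$ from a term $\theta_1=(R_1,e_1,\varphi_1)$ that is either a reduced generator or of closed sort. Both $e_1$ and $a\varphi_1$ factor through the $\bM$-subobject $g^{-1}(s_0)\subset s_1$. If $\theta_1$ is reduced, this subobject is all of $s_1$. If $R_1$ is closed, we can arrange the same by replacing $\theta_1$, using \ref{G3}. Then $(w,g)$ factors through $(R,e_0)$.
\end{proof}

\begin{lem}\label{shrink}
Let $\Sigma$ be a finite set of terms on $u$. Among the objects of $\Y^+$ equipped with a map to $u$ that pulls $\Sigma$ back to active terms, there is a terminal one. Its map to $u$ is an inclusion.
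\end{lem}

\begin{proof}
We induct on the number of free terms in $\Sigma$. To each $\theta=(R,e,\varphi)\in\Sigma$ we assign an inclusion $Z_\theta\ra D_{(R,e)}$. If $\theta$ is degenerate or bound, we take the one in Lemma \ref{active}(1) or (2). If $\theta$ is free, we take $D_{(R,e_0)}$, where $s_0$ is the $\bM$-image of $au\sqcup aD_R\ra s$.

Put $u_1=\bigcap\varphi^{-1}(Z_\theta)$. Then $au_1=au$, since $a$ preserves limits. Each free $\theta$ determines a reduced term $(R,e_0,\varphi|_{u_1})$ on $u_1$; let $\Sigma_1$ be the set of these. By Lemma \ref{active}, a map to $u$ makes $\Sigma$ active if and only if it factors through $u_1$ and makes $\Sigma_1$ active. (In the bound case, note that $Z_\theta$ contains $s$.) If all terms of $\Sigma_1$ are free, they generate the required structure on $u_1$. Otherwise $\Sigma_1$ has fewer free terms than $\Sigma$.
\end{proof}

\begin{lem}\label{push}
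Let $f:u\ra\bar u$ be a cocartesian map of $\Y^\flat$ as in \ref{F2}, and let $\tau$ be a structure on $u$. Then $\bar\tau=\{\theta:f^*\theta\in\tau\}$ is a structure on $\bar u$, and $(u,\tau)\ra(\bar u,\bar\tau)$ is cocartesian. The free generators of $\bar\tau$ are obtained as follows. For each free generator $(R_1,e_1,\varphi_1)$ of $\tau$ whose module map descends to $k\bar u$, replace $s_1$ by $s_1\sqcup_{au}a\bar u$.
\end{lem}

\begin{proof}
Since $kf$ is epic, $f^*$ preserves types. Since $f$ is cocartesian, $\varphi f$ factors through one of the inclusions in Lemma \ref{active}(1) or (2) only if $\varphi$ does. So the non-free terms of $\bar\tau$ are exactly the closed ones.

Suppose that $f^*\theta$ is derived from a free generator $\theta_1$. Words act by monomorphisms, so the module map of $\theta_1$ descends to $k\bar u$. Since $f$ is cocartesian, the stated recipe defines a term $\bar\theta_1\in\bar\tau$. It is free, and it is reduced because $\bE$ is stable under pushout. By the universal property of the pushout, $\theta$ is derived from $\bar\theta_1$. The cocartesian property follows from the definition of $\bar\tau$.
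\end{proof}

\begin{lem}\label{value}
For $z=((y,X),\tau)\in\Y^+$, let $\lambda z$ be the limit in the fiber $\hY_y$ of the pullbacks $\varphi^*\eps_d$, taken over the category of active terms $(d,\varphi)$. This limit exists and is functorial in $z$. It agrees with the limit over the free active terms, and the limit over $\langle\theta\rangle$ for a reduced free term $\theta=(d,\varphi)$ is $\varphi^*\eps_d$.
\end{lem}

\begin{proof}
For $\xi\in\hY$, form the space
\[ \hom_\Y(p\xi,y)\times_{\{\tau,\ \hom_\Y(p\xi,p\eps_{(-)})\}}\{\tau,\ \hom_{\hY}(\xi,\eps_{(-)})\}, \]
where braces denote weighted limits over $\D$. This is functorial in $\xi$ and $z$, so it suffices to show that it is representable as described. Its fiber over $g:p\xi\ra y$ is the limit, over all active terms, of the spaces of maps $\xi\ra\varphi^*\eps_d$ over $g$.

The category of active terms is the disjoint union of its three types. By Lemma \ref{active}(1), the terms of sort $\emptyset$ are coreflective among the degenerate ones. By Lemma \ref{active}(2), the terms of closed sort are coreflective among the bound ones. So these subcategories are initial. On them $\eps_d$ is fiberwise terminal, and so these two types contribute contractible factors.

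A term is derived from a reduced free term $\theta_1$ in at most one way. Indeed, the word is determined by the module maps, and the map in $\cS$ is determined because $\bE$ consists of epimorphisms. So $\theta_1$ is initial in $\langle\theta_1\rangle$.

Suppose that $\theta_1$ and $\theta_2$ are reduced and free, and that $\langle\theta_1\rangle$ meets $\langle\theta_2\rangle$. By the chain property we may assume that $x_2=wx_1$, for a unique word $w$. Let $s_3$ be the pushout of $s_1\leftarrow au\sqcup aD_{R_1}\ra s_2$, where $u=(y,X)$. By faithfulness, $\theta_1$ and $\theta_2$ derive the same term $\theta_3$ of sort $R_2$ over $s_3$. This term is reduced, and it generates $\langle\theta_1\rangle\cap\langle\theta_2\rangle$.

So the nonempty intersections of the subfunctors generated by the free generators of $\tau$ give a finite poset that is coreflective among the free active terms. The limit is therefore finite. It exists in $\hY_y$ and is preserved by pullback.
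\end{proof}

In particular, each active term $(d,\varphi)$ gives an \emph{evaluation} map $\lambda z\ra\eps_d$, compatibly with derivation and pullback.

\subsection{Cells}

Starting from a frame $\Y_0$, put $\Y_j=\Y_{j-1}^+$. Let $\Y_\infty$ be their union along the right adjoints of Proposition \ref{plus}; it is again a frame. An object $P\in\Y_\infty$ has truncations
\[ P^{(j)}=(P^{(j-1)},X_j(P),\tau_j(P))\in\Y_j . \]
We call the modules $X_j(P)$, for $j\geq1$, its \bit{layers}. They form an eventually constant tower of epimorphisms onto $kP^{(0)}$. By Proposition \ref{plus}(4), there are also truncation functors $\hY_\infty\ra\hY_j$, left adjoint to the inclusions, which preserve values.

\begin{defn}
A \bit{cell} is a good object $P\in\Y_\infty$ with the following property. For each $j\geq1$, there is a sort $R$ for $\Y_{j-1}$ such that $D_R=(P^{(j-1)},X_j(P))$, the term $\id_R$ is active, and the composite
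\[ (P^{(j-1)},FP)\ra\lambda P^{(j)}\ra\eps_R \]
is an equivalence.
\end{defn}

A good object of $\Y_{j-1}$ satisfies this condition at $j$, using a closed sort. In particular, good objects of $\Y_0$ are cells.

\begin{prop}\label{cells}
For every $(Q,c)\in\hY_\infty$, there are a cell $P$ and a map $\sigma P\ra(Q,c)$, inducing an isomorphism $aP\cong aQ$, such that
\[ \hom(P_1,P)\ra\hom(\sigma P_1,(Q,c)) \]
is surjective for every cell $P_1$. If $Q\in\Y_0$, we may take $P=P_R$ for the open sort with $\eps_R=(Q,c)$ and $X_R=kQ$.
\end{prop}

\begin{proof}
Say $Q\in\Y_m$. For $0\leq j\leq m+1$ we construct maps $(P^{(j)},c)\ra(Q^{(j)},c)$ in $\hY_j$ that are isomorphisms under $a$ and epimorphisms under $k$. We start with the identity at $j=0$.

Given the map at $j-1$, let $R$ be the open sort with
\[ \eps_R=(P^{(j-1)},c),\qquad X_R=kP^{(j-1)}\times_{kQ^{(j-1)}}X_j(Q). \]
The projection $f:D_R\ra(Q^{(j-1)},X_j(Q))$ is an isomorphism under $a$ and an epimorphism under $k$. So $f^*$ is injective on terms, and it preserves free terms and reduced terms. Let $P^{(j)}$ be $D_R$ with the structure generated by $f^*\tau_j(Q)$ and $\id_R$.

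The module maps of terms in $f^*\tau_j(Q)$ vanish on $G$, whereas those of terms in $\langle\id_R\rangle$ are monic. So these two subfunctors are disjoint, and Lemma \ref{value} gives a fiberwise product
\begin{equation}\label{product}
\lambda P^{(j)}\simeq f^*\lambda Q^{(j)}\times\eps_R .
\end{equation}
The given map $\eps_R\ra f^*\lambda Q^{(j)}$ and the identity of $\eps_R$ then define $(P^{(j)},c)$ and its map to $(Q^{(j)},c)$.

At $j=m+1$ the structure $\tau_j(Q)$ has no free terms. So $P=P^{(m+1)}$ is of the form $P_R$. By Proposition \ref{plus}(3) it is good and has $FP\simeq c$. By construction it is a cell.

Now let $\sigma P_1\ra(Q,c)$ be given, with $P_1$ a cell. We lift its truncations inductively. Suppose that we have a lift $h:(P_1^{(j-1)},FP_1)\ra\eps_R$ at stage $j-1$, where $R$ is the sort chosen above at stage $j$. Since $P_1$ is a cell, the source of $h$ is identified with $\eps_{R_1}$ for a sort $R_1$ such that $\id_{R_1}$ is active. Together with the given map on layers, $h$ determines a map $g:X_j(P_1)\ra X_R$. The pair $(h,g)$ is a letter $\ell:R_1\ra R$.

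The map $\ell:D_{R_1}\ra D_R$ lifts the given map to $Q^{(j)}$, and it pulls $\id_R$ back to a term derived from $\id_{R_1}$. So it is a morphism $P_1^{(j)}\ra P^{(j)}$. To promote the pair $(\ell,h)$ to a map in $\hY_j$, we need a homotopy between two maps into $\lambda P^{(j)}$. On the first factor of \eqref{product}, it is supplied by the given map to $(Q^{(j)},c)$. On the second factor, the two maps are $h$ and the evaluation at the term derived from $\id_{R_1}$ by $\ell$, which is also $h$. This completes the induction.
\end{proof}

\section{Adjoining unions}\label{s:unions}

Let $\B$ be a finitely cocomplete frame over $\cS$, and form $\Y_\infty$ from $\Y_0=\B$.

\subsection{Covers}

Let $\W\subset\Y_\infty$ be the full subcategory of objects with no free active terms at any stage. An object $w\in\W$ is thus a \emph{base} $b\in\B$ together with a tower of layers over $kb$. A map from any $P\in\Y_\infty$ to $w$ is just a compatible pair of maps on bases and on layers.

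The subcategory $\W$ is closed under finite limits and quotients, so it inherits the factorization system. It also has finite colimits, computed on bases and on layers. Indeed, if $b=\colim b_i$ and $X$ is the image of $\colim kb_i\ra kb$, then the colimit cocone factors through $b|X$, and so $X=kb$.

\begin{defn}
A \bit{cover} of $w\in\W$ is a sieve on $w$ in $\Y_\infty$ that contains $aw\ra w$ and is generated by finitely many inclusions. Let $\B'$ be the category of pairs $Z=(w,\U)$ with $\U$ a cover, whose morphisms are the maps carrying one cover into the other. Let $\pi:\B'\ra\B$ take the base. Its fully faithful right adjoint $t$ gives $b\in\B\subset\W$ the maximal cover.
\end{defn}

A map lies in a cover if and only if its image does. Covers pull back by taking preimages of generators, and push forward by taking images and adjoining the null part. The covers of $w$ form a bounded lattice. So $\B'\ra\W$ is a bifibration, and $\B'$ is finitely bicomplete. For $s$ null we have $\hom(ts,Z)=\hom(s,a\pi Z)$, so $t|_\cS$ is a left adjoint.

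For $P\in\Y_\infty$, let $\nu P=(P^{(0)},FP)\in\hB$ be the truncation of $\sigma P$. For $Z=(w,\U)$ with base $b$, let $\nu Z$ be the colimit in the fiber $\hB_b$ of the pushforwards of the $\nu P$, taken over $(P\ra w)\in\U$. The inclusions are cofinal in $\U$, and among them so is the finite poset of intersections of generators. So this colimit exists. It is functorial in $Z$, being the colimit weighted by $\U$, as in Lemma \ref{value}. Null objects contribute fiberwise initial objects to it, and a maximal cover gives $\nu Z\simeq\sigma b$.

Let $F'(Z)$ be the value of $\nu Z$; then $F't\simeq F$. Let $\hB'$ be the $\infty$-category of pairs $(Z,\nu Z\ra\xi)$ in which the map is vertical, and put $\sigma'Z=(Z,\nu Z)$. The projection $\hB'\ra\hB$ carries $\sigma't$ to $\sigma$.

\begin{lem}\label{dual}
The category $(\B')^{op}$, with the functor $(F')^{op}$ to $\C^{op}$, is a finitely cocomplete frame in each of the following ways:
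\begin{enumerate}[label=\textup{(\Roman*)}]
\item\label{I} over $\W^{op}$, with zero module functor;
\item\label{II} if $k=0$ on $\B$, over $\B^{op}$, with module functor $(w,\U)\mapsto kw\in\K^{op}$.
\end{enumerate}
In both cases the objects $tb$ are null, and the associated $\infty$-category is $(\hB')^{op}$.
\end{lem}

\begin{proof}
We verify the dual axioms in $\B'$. In case \ref{I}, the null objects are the maximal covers. Axioms \ref{F1}--\ref{F3} hold because $\B'\ra\W$ is a faithful bifibration. Axiom \ref{F4} holds because the maximal cover pushes forward along a quotient to the maximal cover.

In case \ref{II}, the null objects are the $tb$. The layers of $w$ form an eventually zero chain of submodules of $kw$, namely the kernels of the maps $kw\epi X_j(w)$. These pull back and push forward along any map of modules. So $\B'\ra\B\times\K$ is also a faithful bifibration, which gives \ref{F1}--\ref{F3}. For \ref{F4}, a map out of $tb$ that lies over a quotient and an epimorphism has a target with zero layers, and hence with maximal cover.

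In both cases, $F'$ sends the reflection of $Z$ into the null objects to $F(\pi Z)$. So an object of the associated $\infty$-category is a factorization $F'Z\ra c\ra F(\pi Z)$, which is a vertical map out of $\nu Z$.
\end{proof}

\subsection{Lifting factorization systems}

A \bit{system} on the frame $\B$ is a relative factorization system $(\bL,\bR)$ for the value functor $\hB\ra\C$, such that $\bL$ lies over inclusions and $\bR$ lies over quotients. We take all such classes to be closed under equivalence.

\begin{prop}\label{step}
Given a system $(\bL,\bR)$ on $\B$, there are classes $\bL',\bR'$ of maps in $\hB'$, lying over $\bL,\bR$, such that $((\bR')^{op},(\bL')^{op})$ is a system on each frame of Lemma \ref{dual}. Moreover, suppose that $x,y\in\B$ are null and that $\sigma x\ra\xi\ra\sigma y$ is an $(\bL,\bR)$-factorization.
\begin{enumerate}
\item If $k=0$ on $\B$, then it lifts to an $(\bL',\bR')$-factorization $\sigma'tx\ra\sigma'v\ra\sigma'ty$ in which $v$ is good in the frame \ref{II}.
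\item If $\xi=\sigma v$ with $v$ good, then $\sigma'tx\ra\sigma'tv\ra\sigma'ty$ is an $(\bL',\bR')$-factorization.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E=(Z,\xi)\in\hB'$, let $P$ be an object of $\B'$ or of $\Y_\infty$, and let $h:\nu P\ra\xi$ be a map. Write $\Lift_h(P,E)$ for the fiber over $h$ of
\[ \hom(P,Z)\ra\hom_{\hB}(\nu P,\xi). \]
Here, for $P\in\Y_\infty$, the set $\hom(P,Z)$ consists of the maps in the cover. The fibers of $\hB'\ra\hB$ on hom-spaces are of this form. We also write $h$ for its evident composites.

\emph{The classes.} Consider a map $(Z,\xi)\ra(Z',\xi')$, with $Z=(w,\U)$ and $Z'=(w',\U')$, over a map of bases $b\ra b'$.

It lies in $\bL'$ if it lies over $\bL$ and there are finitely many inclusions of cells $P_i\ra w'$ and a tower $Y_\bullet$ such that
\[ X_\bullet(w')=X_\bullet(w)\oplus\bigoplus_iX_\bullet(P_i)\oplus Y_\bullet \]
and $\U'$ is generated by $\U$, $aw'$, and the $P_i$.

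It lies in $\bR'$ if it lies over $\bR$ and
\begin{enumerate}[label=(\alph*)]
\item\label{ra} the map of towers $X_\bullet(w)\ra X_\bullet(w')\times_{kb'}kb$ has a section, and
\item\label{rb} $\Lift_h(P,(Z,\xi))\ra\Lift_h(P,(Z',\xi'))$ is surjective for all cells $P$ and all $h:\nu P\ra\xi$.
\end{enumerate}

\emph{Inclusions and quotients.} For a map in $\bR'$, the map $b\ra b'$ is a quotient. By \ref{ra}, the maps on layers are epic, and each square formed by two consecutive layers (including $kb\ra kb'$ at the bottom) is a pushout. So $w\ra w'$ is a quotient, by the formula in Lemma \ref{layer}. Hence the opposite map is an inclusion in both dual frames.

For a map in $\bL'$, the map $w\ra w'$ is an inclusion. A subobject of $w'$ that lies in $P_i$, and also in $w$ or in another $P_{i'}$, has zero module. By \ref{G2} it lies in $aP_i$, and so it is null by \ref{F4}. Subobjects of $aw'$ are null too, and null subobjects of $w$ belong to $\U$. So $\U$ is the pullback of $\U'$. Since the maps on layers are monic, the opposite map is a quotient in both dual frames.

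\emph{Lifting.} The colimit over a union of sieves is the pushout of their colimits over that of their intersection. So the preceding paragraph also shows that, for a map in $\bL'$, the object $\nu Z'$ is the fiberwise coproduct of the pushforwards of $\nu Z$ and the $\nu P_i$. Combining this with the decomposition of the layers gives, naturally in $E$ and $h$,
\begin{equation}\label{split}
\Lift_h(Z',E)\simeq\Lift_h(Z,E)\times\prod_i\Lift_h(P_i,E)\times\mathrm{Lay}_h(Y_\bullet,E).
\end{equation}
The last factor is the set of maps from $Y_\bullet$ to the layers of $E$ that are compatible with the map on bases.

A map in $\bR'$ induces surjections on the last two kinds of factors, by \ref{rb} and \ref{ra}. Hence, for a square from $\bL'$ to $\bR'$, every filler in $\hB$ lifts to $\hB'$. Together with \ref{R1} for $(\bL,\bR)$, this proves \ref{R1} for $(\bL',\bR')$.

\emph{Factorization.} Take a map $(Z,\xi)\ra(Z'',\xi'')$ and an $(\bL,\bR)$-factorization $\xi\ra\xi'\ra\xi''$, lying over $b\ra b'\ra b''$. It suffices to lift this factorization.

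Let $U_1,\dots,U_r$ be inclusions that generate the cover of $Z''$. Form the pullbacks $Q_i=\sigma U_i\times_{\xi''}\xi'$ in $\hY_\infty$, and choose $\sigma P_i\ra Q_i$ by Proposition \ref{cells}. Let $w'$ have base $b'$ and layers
\[ X_\bullet(w)\oplus\bigoplus_iX_\bullet(P_i)\oplus Y_\bullet,\qquad Y_\bullet=X_\bullet(w'')\times_{kb''}kb'. \]
The map $aP_i\ra ab'$ is a pullback of $aU_i\ra ab''$, so $P_i\ra w'$ is an inclusion. Let $Z'$ be $w'$ with the cover generated by $\U$, $aw'$, and the $P_i$.

The maps $\nu Z\ra\xi'$ and $\nu P_i\ra\xi'$ assemble to a vertical map $\nu Z'\ra\xi'$. This gives a map $(Z,\xi)\ra(Z',\xi')$ in $\bL'$. By \eqref{split}, the original map, the maps $\sigma P_i\ra Q_i$, and the projection of $Y_\bullet$ assemble to a map $(Z',\xi')\ra(Z'',\xi'')$ that completes the factorization.

The summand $Y_\bullet$ gives \ref{ra}. For \ref{rb}, take a point of $\Lift_h(P,(Z'',\xi''))$. Its underlying map factors through some $U_i$, so it amounts to a map $\sigma P\ra Q_i$ over $h$. By Proposition \ref{cells} this lifts to a map $P\ra P_i$. The composite $P\ra P_i\ra w'$ is then the required preimage.

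\emph{Proof of (1).} Run the preceding construction with the single generator $U_1=y$. Then $Q_1=\xi$ and $Y_\bullet=0$. We may take $P_1=P_R$, where $\eps_R=\xi$ and $D_R=(b',G)$. So $v=Z'$ is $D_R$ with the cover generated by $P_R$, and $\nu v\simeq\xi$.

For $e:\bar b\ra b'$, let $P_e$ be $(\bar b,G)$ with the structure generated by the pullback of $\id_R$. This is the pullback of $P_R$. So the cartesian lift $e^*v$ is $(\bar b,G)$ with the cover generated by $P_e$. We check the duals of the three conditions.
\begin{itemize}
\item By Lemma \ref{value} we have $\nu(e^*v)\simeq e^*\xi$, which gives \ref{G1}.
\item By Lemma \ref{push}, the map $P_e\ra\bar b$ is a quotient. So a map out of $e^*v$ that vanishes on $G$ carries $\bar b$ into the cover of its target, and hence factors through $t\bar b$. This is \ref{G2}.
\item Let $m:\tilde b\ra\bar b$ be a quotient. By Lemma \ref{push}, so is $P_{em}\ra P_e$, since $a(em)$ factors through the epimorphism $am$. So a map out of $(em)^*v$ whose base factors through $m$ carries $P_e$ into the cover of its target, and hence factors through $e^*v$. This is \ref{G3}.
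\end{itemize}

\emph{Proof of (2).} The first map lies in $\bL'$: take the single cell $v$ and $Y_\bullet=0$. For the second map, the map in \ref{ra} is an isomorphism and both spaces in \ref{rb} are contractible.
\end{proof}

\section{The proof of the resolution theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{resolution}]
Let $\B_0=\{0\ra1\}$, and let $F$ send it to the map from the initial to the terminal object of $\C$. This is a frame over the terminal category, with $k=0$ and with $0$ as its null object. It carries a system in which $\bL_0$ consists of all maps and $\bR_0$ of the vertical maps. Indeed, vertical maps are cartesian for $\hB_0\ra\C$, which gives \ref{R1}. For \ref{R2}, place the middle object over the target.

Now iterate the construction of \S\ref{s:unions}, dualizing each time.
\begin{itemize}
\item For $n$ even, $\B_n$ is a frame with $k=0$. Put $\B_{n+1}=\B_n'$, and make $\B_{n+1}^{op}$ a frame by \ref{II}.
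\item For $n$ odd, put $\B_{n+1}^{op}=(\B_n^{op})'$, and make $\B_{n+1}$ a frame by \ref{I}.
\end{itemize}
After undoing the opposites, we have
\begin{itemize}
\item full embeddings $\B_n\subset\B_{n+1}$, which land in the null objects and are compatible with the functors to $\C$,
\item full embeddings $\sigma_n:\B_n\ra\hB_n$, which are compatible with the projections $\hB_{n+1}\ra\hB_n\ra\C$, and
\item relative factorization systems $(\bL_n,\bR_n)$ for $\hB_n\ra\C$, by Proposition \ref{step}.
\end{itemize}
Put $\M=\bigcup_n\B_n$, with its induced functor $F:\M\ra\C$.

For $n$ even, $\B_n\ra\B_{n+1}$ is a right adjoint. It lands in the reflective subcategory of null objects, and on that subcategory $\B_{n+1}\ra\B_{n+2}$ is again a right adjoint. So $\B_n\ra\B_{n+2}$ preserves finite limits. Dually, for $n$ odd it preserves finite colimits. Since $\M$ is the union of either subsequence, it is finitely bicomplete. Its terminal object is $1\in\B_0$. Its initial object is $0$, which is null in $\B_0$ and hence initial in $\B_1$. So $F$ preserves both.

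Let $\bL$ consist of the maps $f$ of $\M$ with $\sigma_nf\in\bL_n$ for all large $n$, and define $\bR$ likewise. A square from $\bL$ to $\bR$ lies in $\B_n$ for large $n$. Since $\sigma_n$ is fully faithful, \ref{R1} follows from \ref{R1} for $(\bL_n,\bR_n)$.

For \ref{R2}, take $f:x\ra y$ and a factorization of $Ff$. Choose an even $n$ such that $x,y\in\B_{n-1}$, so that $x$ and $y$ are null in $\B_n$ and at all later stages. Lift the factorization to an $(\bL_n,\bR_n)$-factorization of $\sigma_nf$. By Proposition \ref{step}(1), it lifts further to an $(\bL_{n+1},\bR_{n+1})$-factorization
\[ \sigma_{n+1}x\ra\sigma_{n+1}v\ra\sigma_{n+1}y \]
in which $v$ is good. Since $\sigma_{n+1}$ is fully faithful, this comes from a factorization $x\ra v\ra y$ of $f$ in $\B_{n+1}$.

The object $v$ is null, and hence good, at all later stages. So Proposition \ref{step}(2), applied repeatedly, shows that the two factors lie in $\bL_m$ and $\bR_m$ for all $m>n$. Thus they lie in $\bL$ and $\bR$, and $F$ is a resolution.
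\end{proof}

\end{document}
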